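\documentclass[12pt, a4paper]{amsart}
\usepackage{fullpage, amsmath, amsfonts, amsthm, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\alg}{^{\mathrm{alg}}}
\newcommand{\perf}{^{\mathrm{perf}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\emb}{\rightsquigarrow}

\begin{document}

\title[Diophantine henselian valuations: parameters and mixed characteristic]{Diophantine henselian valuation rings and valuation ideals: parameters and mixed characteristic}
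\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anscombe and Fehm characterized the diophantine valuation rings and valuation ideals of equicharacteristic henselian fields, allowing only parameters on which the valuation is trivial. We extend both characterizations to parameters of arbitrary value and to mixed characteristic. In residue characteristic zero no hypothesis remains. In residue characteristic $p$ we need one, but it leaves the value group and the defect largely free: for definitions without parameters it holds, for instance, in every henselian field containing $\QQ(\zeta_{p^\infty})$. Some hypothesis is necessary. We construct fields with infinitely many diophantine henselian valuation rings, which answers a question of Anscombe and Fehm in the negative.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $K$ be a field and $C$ a subfield. A subset of $K$ is {\em $\exists$-$C$-definable} if it is defined by an existential formula in the language of rings with parameters from $C$. When $C$ is the prime field, such a set is called {\em diophantine}. We ask when the valuation ring $\OO_v$ or the valuation ideal $\mm_v$ of a henselian valuation $v$ is $\exists$-$C$-definable.

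Anscombe and Fehm \cite[Theorems 1.1 and 5.1]{AF17} answered this when $v$ is trivial on $C$ and either $C$ is algebraic over the prime field, or both $C$ and the residue field $Kv$ are perfect. Then $\OO_v$ is $\exists$-$C$-definable unless $Kv$ has {\em embedded residue}, and $\mm_v$ is $\exists$-$C$-definable unless $Kv$ is {\em large}, both relative to $C$. The requirement that $v$ be trivial on $C$ excludes mixed characteristic, where $p$ is always available as a parameter.

Parameters of nonzero value do lead to new definitions. Robinson's formula \cite{Robinson} uses a uniformizer. Hong \cite{Hong} and Krapp, Kuhlmann and Link \cite{KKL} use failures of divisibility in the value group, and Ketelsen, Ramello and Szewczyk \cite{KRS} use defect extensions. For perfectoid fields, Alecci, Hadeg, Jahnke, Ketelsen and Negrini \cite{AHJKN} characterize first-order definability and obtain partial results on existential definability.

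We give necessary and sufficient conditions, all of which are read off from the extension $\tilde K=KC\alg$ of $K$. Let $C$ be perfect and $G=\mathrm{Gal}(\tilde K/K)$. In place of $Kv$ we use the residue field $E$ of the maximal unramified subextension of $\tilde K/K$, {\em together with the action of $G$}. Embedded residue and largeness have natural equivariant versions (Definition \ref{def:ER}). Ramification is measured by the {\em inertia ideals}
$$
 J(\sigma,K')=(\sigma x-x : x\in\OO_{K'})\subseteq\OO_{K'},
$$
where $\sigma\in G$ and $K'/K$ is a finite Galois subextension of $\tilde K/K$. Finally, we call a valued field of residue characteristic $p>0$ {\em semiperfect} if the Frobenius of $\OO_v/p\OO_v$ is surjective and $v(p)$ is not the least positive element of the value group. In characteristic $p$ this just means perfect.

\begin{Theorem}\label{thm:intro}
Let $(K,v)$ be a henselian nontrivially valued field and $C$ a perfect subfield. Suppose that one of the following holds:
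\begin{enumerate}
\item[(i)] $Kv$ has characteristic zero.
\item[(ii)] $C$ lies in a subfield of $K$ that is tame, or semiperfect of rank at most one; and $Kv$ is perfect or $Cv$ is algebraic over its prime field.
\item[(iii)] $K$ is semiperfect.
\end{enumerate}
Then:
\begin{enumerate}
\item $\OO_v$ is $\exists$-$C$-definable if and only if some $c\in C$ generates a positive power of $\mm_v$, or $E$ does not have embedded residue.
\item $\mm_v$ is $\exists$-$C$-definable if and only if some inertia ideal $J(\sigma,K')$ is a positive power of $\mm_{K'}$, or $E$ is not large.
\end{enumerate}
\end{Theorem}

The criterion of Anscombe and Fehm is the part of (ii) in which $C$ is trivially valued (Lemma \ref{lem:untwisted}). In (ii), the field $K$ itself may have defect and need not be semiperfect. For example, (ii) with $C=\QQ$ covers all henselian fields of mixed characteristic $(0,p)$ that contain $\QQ(\zeta_{p^\infty})$ or $\QQ(p^{1/p^\infty})$, whatever their residue field. The condition on inertia ideals accounts for the value group and for the defect at once. In case (i) it is an explicit condition on the value group (Corollary \ref{cor:char0}).

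At the end of \cite{AF17} it is suggested that a henselian valuation ring can only be diophantine because of its residue field or because of finite initial ramification, and it is asked whether every field has at most three diophantine henselian valuation rings. The answer is no.

\begin{Theorem}\label{thm:many}
For every field $F$ of characteristic $p>0$ there is a henselian valued field $(K,v)$ of characteristic zero with residue field $F$ such that $v$ has infinitely many coarsenings whose valuation ring and valuation ideal are both diophantine.
\end{Theorem}

The same fields show that Theorem \ref{thm:intro} fails if its hypothesis is simply dropped. We do not obtain a characterization for all henselian fields of positive residue characteristic; Question \ref{q:open} states what we would expect.

After the preliminaries of Section \ref{sec:prelim}, we prove in Section \ref{sec:lifting} two lemmas that lift equivariant embeddings of residue fields. They rest on Kuhlmann's theory of tame fields \cite{Kuhlmann} and on the transfer principle of \cite{AF16}. In Section \ref{sec:inertia} we cut a saturated valued field into layers, a technique we take from \cite{AK} and \cite{JK}, and apply the two lemmas alternately. Section \ref{sec:main} contains the main theorem, in a more general form, and the proof of Theorem \ref{thm:many}. Section \ref{sec:examples} derives Theorem \ref{thm:intro} and some special cases.

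\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Valued fields}

For a valued field $(L,w)$ we write $wL$ for the value group, $Lw$ for the residue field, $\OO_w$ or $\OO_L$ for the valuation ring, $\mm_w$ or $\mm_L$ for its maximal ideal, $L^h$ for the henselization and $L\perf$ for the perfect hull. The letter $p$ denotes the characteristic exponent of the residue field. A henselian valuation keeps its name on algebraic and on elementary extensions. An algebraic extension of henselian fields is {\em tame} if its finite subextensions are defectless, with separable residue field extension and ramification index prime to $p$. It is {\em unramified} if moreover the value group does not grow. A henselian field is {\em tame} if all its algebraic extensions are. Tame fields are perfect, and their algebraic extensions are tame fields.

\begin{Proposition}\label{prop:tame}
\begin{enumerate}
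\item Every henselian field $k$ has an algebraic extension that is a tame field and is linearly disjoint from all tame extensions of $k$. Its residue field is $(kw)\perf$ and its value group is the $p$-divisible hull of $wk$.
\item If $k_0$ is relatively algebraically closed in a tame field $k$ and $kw/k_0w$ is algebraic, then $k_0$ is tame, $k_0w=kw$, and $wk/wk_0$ is torsion-free.
\item If $k_0\subseteq k$ are tame fields with $wk_0\preceq_\exists wk$ and $k_0w\preceq_\exists kw$, then $(k_0,w)\preceq_\exists(k,w)$.
\item Let $A/D$ be a finitely generated extension of valued fields with $D$ algebraically closed and $\mathrm{trdeg}(A/D)=\mathrm{trdeg}(Aw/Dw)$. Then $wA=wD$ and $Aw/Dw$ is finitely generated. If $T\subseteq A$ lifts a separating transcendence basis of $Aw/Dw$, then $A^h/D(T)^h$ is finite and unramified.
\end{enumerate}
\end{Proposition}

\begin{proof}
Part (1) is Pank's theorem, see \cite[\S2.3]{Kuhlmann}. For (2) and (3) see \cite[Lemma 3.7 and Theorem 1.4]{Kuhlmann}. Part (4) is \cite[Theorem 3.4]{KK}; see also \cite[Theorem 1.9 and Corollary 2.3]{Kuhlmann}.
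\end{proof}

\begin{Proposition}\label{prop:AF}
Let $k$ be a perfect trivially valued subfield of a valued field $(N,\nu)$ with $N\nu=k$. Then $(N,\nu)$ embeds over $k$ into an elementary extension of $(k(t)^h,v_t)$.
\end{Proposition}

\begin{proof}
Enlarge $N$ to a henselian nontrivially valued field with the same residue field. By \cite[Corollary 5.7]{AF16} it has the same existential theory over $k$ as $k(t)^h$.
\end{proof}

For a nonzero $c\in\mm_v$, let $v_c^+$ be the finest coarsening of $v$ for which $c$ is a unit, and $v_c^-$ the coarsest one for which it is not. The {\em layer of $K$ at $c$} is the field $Kv_c^+$ with the rank one valuation induced by $v_c^-$.

\begin{Proposition}[{\cite[Theorem 1.13]{AK}}]\label{prop:layer}
Every layer of an $\aleph_1$-saturated valued field is maximal, hence henselian and defectless, and has value group isomorphic to $\ZZ$ or $\RR$.
\end{Proposition}

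\subsection{The category of $G$-fields}

Let $G$ be a profinite group. A {\em $G$-field} is a field $L$ on which $G$ acts by automorphisms with open stabilizers. We write $\ker L$ for the kernel of the action, so $L/L^G$ is Galois with group $G/\ker L$. Valuations on $G$-fields are always invariant, and embeddings are always equivariant. The action extends to $L\perf$ and $L^h$ with the same kernel. On $L(t)^h$ we let $G$ fix $t$.

We view a (valued) $G$-field $L$ as a many-sorted structure, with a sort $L^H$ for each open normal subgroup $H$ and with the action in the language. Each sort is interpretable with parameters in $k=L^G$. Hence the elementary extensions of $L$ are the $G$-fields $k^*\otimes_kL$ with $k^*\succeq k$. {\em Saturated} means $\kappa$-saturated for an uncountable $\kappa$ exceeding the cardinalities of $G$ and of the fields chosen before. It suffices to check this on the fixed field.

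We work over a base $G$-field $D$, which all embeddings fix pointwise. We write $L\emb M$ if $L$ embeds into an elementary extension of $M$. By compactness, this says that every finite part of the diagram of $L$ can be realized in $M$. So $\emb$ is transitive, and $L\emb M$ implies that $L$ embeds into every saturated elementary extension of $M$.

Let $(L,w)$ be a henselian valued $G$-field. Then $L^G$ is henselian too. The {\em inertia group} is $I_w=\ker Lw$, and $L^{I_w}$ is the maximal unramified subextension of $L/L^G$. We denote its residue field by $\rho(L,w)$ or $\rho(L)$. Thus $\rho(L)^G=L^Gw$, and $Lw/\rho(L)$ is purely inseparable. The inertia group does not change in elementary extensions, so $\rho$ takes (saturated) elementary extensions to (saturated) elementary extensions. If $v=\bar v\circ w$ is henselian, then $I_w\subseteq I_v$ and $\rho(L,v)=\rho(\rho(L,w),\bar v)$.

\subsection{Embedded residue and large $G$-fields}

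\begin{Definition}\label{def:ER}
Let $D\subseteq E$ be $G$-fields, with $D$ algebraically closed.
\begin{enumerate}
\item $E$ has {\em embedded residue} (over $D$) if some elementary extension $E^*$ of $E$ carries a nontrivial valuation $u$, trivial on $D$, with $E^*u\emb E$.
\item $E$ is {\em large} (over $D$) if $E(t)^h\emb E$.
\end{enumerate}
\end{Definition}

These are equivariant forms of \cite[Lemma 3.7(1) and Proposition 6.10(5)]{AF17}.

\begin{Lemma}\label{lem:basic}
\begin{enumerate}
\item If $E^*$ is as in Definition \ref{def:ER}(1), then so is every $E'\succeq E^*$.
\item If $E$ is perfect or $D$ is algebraic over its prime field, then $L\emb E$ implies $L\perf\emb E$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $(E'',u)$ be a saturated elementary extension of $(E^*,u)$. Then $E''u\emb E^*u$. Embed $E'$ into $E''$ over $E^*$ and restrict $u$.

(2) It suffices to show that $(E^*)\perf\emb E^*$ for $E^*\succeq E$, and we may assume $D=\FF_p\alg$. Given finitely many elements of $(E^*)\perf$ and finitely many constants from $D$, a suitable power of the Frobenius maps the former into $E^*$ and fixes the latter. It commutes with $G$.
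\end{proof}

This use of the Frobenius comes from \cite{AF16,AF17}.

\section{Lifting embeddings of residue fields}\label{sec:lifting}

\noindent
In this section $(D,w)$ is an algebraically closed valued $G$-field, all valued $G$-fields extend it, and $(M,w)$ is a henselian one that is saturated relative to the others. Embeddings of residue fields are over $Dw$. A {\em lift} of such an embedding is an embedding of valued $G$-fields over $D$ that induces it.

\subsection{Residually transcendental extensions}

\begin{Lemma}\label{lem:smooth}
Let $A$ be a valued $G$-field with a transcendence basis over $D$ whose residues are algebraically independent over $Dw$. Suppose that $M/M^G$ is tame and $\ker M\subseteq\ker A$. Then every embedding $\tau:Aw\to Mw$ lifts to $A\to M$.
\end{Lemma}

\begin{proof}
As orbits are finite, $A$ is a directed union of $G$-stable finitely generated extensions of $D$. These satisfy the hypothesis of Proposition \ref{prop:tame}(4), see \cite[Corollary 2.4]{Kuhlmann}. By saturation we may assume that $A$ is the henselization of one of them.

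Put $P=Aw$. Since $P/P^G$ is separable algebraic, $\Omega_{P/Dw}$ is spanned by the $dx$ with $x\in P^G$. So $P/Dw$ has a separating transcendence basis $x_1,\dots,x_n\in P^G$. Lift $x_i$ to $T_i\in\OO_A$ and $\tau(x_i)$ to $t_i\in\OO_M$. By Proposition \ref{prop:tame}(4), $\OO_A$ is a filtered colimit of \'etale $\OO_D[T]$-algebras, and $\mm_A=\mm_D\OO_A$. Hence
$$
 R=\OO_A\otimes_{\OO_D}\OO_M
$$
is a filtered colimit of \'etale $\OO_M[T]$-algebras $R_\alpha$, and $R/\mm_MR=P\otimes_{Dw}Mw$. The group $G$ acts diagonally on $R$, and $\tau$ gives an equivariant homomorphism $\pi:R\to Mw$.

The elements $y_i=T_i\otimes1-1\otimes t_i$ lie in $\ker\pi$ and are invariant modulo $\mm_MR$. Choose an open normal subgroup $H\supseteq\ker M$ that fixes all $T_i$ and $t_i$. The extension $M^H/M^G$ is tame with group $G/H$, so some $\theta\in\OO_{M^H}$ has trace $1$. Then
$$
 z_i=\sum_{\sigma\in G/H}\sigma(\theta y_i)
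$$
is invariant and congruent to $y_i$ modulo $\mm_MR$. In particular, $(\partial z_i/\partial T_j)$ is the identity matrix modulo $\mm_MR$. For large $\alpha$, the algebra $R_\alpha/(z_1,\dots,z_n)$ is therefore \'etale over $\OO_M$ at the point given by $\pi$. As $\OO_M$ is henselian, there is a unique $\OO_M$-algebra homomorphism $g:R\to\OO_M$ that lifts $\pi$ and kills the $z_i$. Each $\sigma^{-1}g\sigma$ has the same properties, so $g$ is equivariant.

Every element of $\OO_A$ is a unit times an element of $\OO_D$. So $g$ is injective on $\OO_A$, and it extends to the required embedding of $A$.
\end{proof}

\subsection{Trivially valued parameters}

The next lemma allows arbitrary ramification. The idea is to twist $L$ by the action of $G$ on $M$, which reduces the problem to one without a group.

\begin{Lemma}\label{lem:trivial}
Let $L$ be a valued $G$-field with $\ker M\subseteq\ker L$. Suppose that $w$ is trivial on $D$ and nontrivial on $M$. Then every embedding $\tau:(Lw)\perf\to\rho(M)$ lifts to $L\perf\to M$.
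\end{Lemma}

\begin{proof}
We may assume that $L$ is perfect and henselian. Choose $T\subseteq L^G$ lifting a transcendence basis of $Lw/Dw$, and let $A$ be the relative algebraic closure of $D(T)$ in $L$. It is $G$-stable, perfect and trivially valued, and by Hensel's lemma it maps isomorphically onto $Lw$. The inertia group $I$ of $M$ acts trivially on $D$ and on $\tau(Lw)$, hence on $A$. So Lemma \ref{lem:smooth}, applied to $M^I$, lifts $\tau$ to an embedding $A\to M$. We identify $A$ with its image.

For each open normal $H$, the $p^n$-th powers of a primitive element of $M^H/M^G$ are again primitive. By saturation there is a primitive element having $p^n$-th roots in $M^H$ for all $n$. Adjoin all these roots and their conjugates to $A$. This gives a perfect $G$-stable subfield $Q\subseteq M$ with $\ker Q=\ker M$, which is small relative to the saturation of $M$. The field $k=Q^G$ is perfect.

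Since $L/A$ is regular, we can form the $G$-field $N=\mathrm{Frac}(L\otimes_AQ)$, with the diagonal action. Since $Lw=A$, the rule
$$
 \nu\Big(\sum_j a_j\otimes q_j\Big)=\min_j w(a_j)\qquad(q_j\text{ linearly independent over }A)
$$
defines an invariant valuation on $N$. It extends that of $L$, is trivial on $Q$, and has residue field $Q$. So $N^G\nu=k$. As $\ker N=\ker Q$, we have $N=N^G\otimes_kQ$. Apply Proposition \ref{prop:AF} to $N^G$ and tensor with $Q$. It follows that $(N,\nu)$ embeds over $Q$ into an elementary extension of the valued $G$-field $(Q(t)^h,v_t)$.

By saturation there is a nonzero $s\in M^G$ with $w(s)>wQ$. The coarsening of $w$ by the convex hull of $wQ$ is henselian, trivial on $Q$ and positive on $s$. So $t\mapsto s$ extends to an embedding $Q(t)^h\to M$ over $Q$ that takes $\mm_{v_t}$ into $\mm_M$. By saturation again, there is an embedding $N\to M$ over $Q$ that takes $\mm_\nu$ into $\mm_M$. Since $\OO_L=A+\mm_L$, its restriction to $L$ lifts $\tau$.
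\end{proof}

\subsection{Nontrivially valued parameters}

\begin{Lemma}\label{lem:nontrivial}
Let $L$ be a henselian valued $G$-field with $\ker L=\ker M$. Suppose that $w$ is nontrivial on $D$, that $L/L^G$ and $M/M^G$ are tame, and that either $wL^G$ is divisible, or $wL^G\cong\ZZ$ and $p=1$. Then every embedding $\tau:(Lw)\perf\to\rho(M)$ lifts to $L\perf\to M$.
\end{Lemma}

\begin{proof}
Let $k/L^G$ be as in Proposition \ref{prop:tame}(1), so $wk=wL^G$. Replace $L$ by $k\otimes_{L^G}L$. This keeps the kernel and replaces the residue field by its perfect hull. Now $k=L^G$ and $L$ are tame fields, hence perfect.

Choose $T\subseteq k$ lifting a transcendence basis of $Lw/Dw$. Let $A$ be the relative algebraic closure of $D(T)$ in $L$, and put $k_0=A^G=A\cap k$. By Proposition \ref{prop:tame}(2), $k_0$ is tame, $k_0w=kw$, $Aw=Lw$, and $wk/wk_0$ and $wL/wA$ are torsion-free. Also $wk_0\neq0$. In the first case, $wk_0$ and $wk=wL$ are therefore nontrivial divisible groups. In the second case, $wk_0=wk$ and $wA=wL$. In both cases $(k_0,w)\preceq_\exists(k,w)$ by Proposition \ref{prop:tame}(3). Moreover, the tame extension $L/kA$ is immediate, so $L=kA=k\otimes_{k_0}A$.

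Lemma \ref{lem:smooth} lifts $\tau$ to $A\to M$. The restriction $k_0\to M^G$ extends to an embedding of valued fields $k\to M^G$, because $k_0\preceq_\exists k$ and $M^G$ is saturated. The two maps combine to an equivariant embedding $L\to M$. It preserves the valuation since $k$ is henselian, and it induces $\tau$ since $Aw=Lw$.
\end{proof}

\section{Inertia ideals and coarsenings}\label{sec:inertia}

\noindent
From now on $(K,v)$ is a henselian nontrivially valued field and $C$ is a perfect subfield. We put
$$
 \tilde K=KC\alg,\qquad G=\mathrm{Gal}(\tilde K/K),\qquad E=\rho(\tilde K,v).
$$
For an elementary extension $(K^*,v)$ we write $\tilde K^*=K^*C\alg=K^*\otimes_K\tilde K$ and $E^*=\rho(\tilde K^*,v)$. Each coarsening $w$ of $v$ on $K^*$ has an inertia group $I_w\subseteq G$.

Two ideals of a valuation ring are {\em commensurable} if each contains a positive power of the other. An element stands for the ideal it generates. The ideals commensurable with the maximal ideal are exactly its positive powers.

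\begin{Definition}\label{def:star}
The pair $(K,C)$ satisfies $(**)$ if
\begin{enumerate}
\item[(a)] $Kv$ is perfect or $Cv$ is algebraic over its prime field, \underline{and}
\item[(b)] no inertia ideal is commensurable with an element $c\in C^\times$ with $0<v(c)\leq v(p)$.
\end{enumerate}
We say that $v$ is {\em $C$-discrete} if some $c\in C$ is commensurable with $\mm_v$, and that {\em inertia jumps at $v$} if some inertia ideal $J(\sigma,K')$ is commensurable with $\mm_{K'}$.
\end{Definition}

Here $v(p)=0$ in residue characteristic zero, and $v(p)=\infty$ in positive characteristic. Under (a), $E$ contains $(Cv)\alg$. Embedded residue and largeness of $E$ are meant over this base.

\subsection{Inertia groups of coarsenings}

\begin{Lemma}\label{lem:inertia}
Let $K^*$ be an elementary extension of $(K,v)$.
\begin{enumerate}
\item Let $K^*$ be saturated and $0\neq c\in\mm_K$. The coarsenings $v_c^+$ and $v_c^-$ on $K^*$ have the same inertia group if and only if no inertia ideal is commensurable with $c$.
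\item If inertia jumps at $v$, then $I_w\neq I_v$ for every proper coarsening $w$ of $v$ on $K^*$. If $K^*$ is saturated, the converse holds.
\item If $v$ is $C$-discrete, then inertia jumps at $v$, and $\OO_v$ is $\exists$-$C$-definable.
\end{enumerate}
\end{Lemma}

\begin{proof}
The ideal $J=J(\sigma,K')$ consists of the $a$ with $v(a)\geq v(\sigma x-x)$ for some $x\in\OO_{K'}$. The same formula defines the corresponding ideal $J^*$ in $K^*K'$. The residue field of a coarsening $w$ is the fraction field of $\OO_v/\mm_w$. So $\sigma$ lies in the inertia group of $w$ in $\mathrm{Gal}(K^*K'/K^*)$ if and only if $J^*\subseteq\mm_w$. These finite inertia groups are the images of $I_w$, and they determine it.

(1) By saturation, $J^*\subseteq\mm_{v_c^-}$ if and only if $J^n\subseteq c\OO_{K'}$ for some $n$. Also, $J^*\not\subseteq\mm_{v_c^+}$ if and only if $c^n\in J$ for some $n$.

(2) If $\mm_{K'}^n\subseteq J\subseteq\mm_{K'}$, then $J^*$ lies in the maximal ideal but in no smaller prime ideal. Now suppose that inertia does not jump. For every proper inertia ideal $J$ and every $n$ there is then $a\in\mm_{K'}$ with $a^n\notin J$. Taking norms, we find such an $a$ in $\mm_K$. By saturation there is $a\in\mm_{K^*}$ with $a^n\notin J^*$ for all $n$ and all proper $J$. The coarsening with $\OO_w=\OO_v[1/a]$ satisfies $I_w=I_v$.

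(3) Here $vK$ has a least positive element $\epsilon$, and $v(c)=m\epsilon$ for some $c\in C$ and $m\geq1$. Take a prime $\ell>\max(m,p)$. The extension $K^*(c^{1/\ell})/K^*$ is ramified for $v$ and unramified for every proper coarsening, so inertia jumps by (2). Robinson's formula $\exists y\,(y^\ell=1+cx^\ell)$ defines $\OO_v$.
\end{proof}

\subsection{Lifting through all layers}

\begin{Proposition}\label{prop:lift}
Assume $(**)$. Let $K^*$ be a saturated elementary extension of $(K,v)$, let $C_0\subseteq C$ be a finitely generated subfield, and put $D=C_0\alg$. Let $w$ be the coarsest coarsening of $v$ on $K^*$ with $\OO_w\cap C_0=\OO_v\cap C_0$, and put $B=\rho(\tilde K^*,w)$. Then $B$ contains $Dw$, which we identify with $Dv$.

Suppose that $w\neq v$, and let $u$ be a valuation on the $G$-field $B$, trivial on $Dw$, with $Bu\emb E$ over $Dw$. Then there are an elementary extension $K^{**}$ of $(K^*,v)$ and a field embedding $f:K^*\to K^{**}$ over $C_0$ with $f^{-1}(\OO_v)=\OO_{u\circ w}$.
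\end{Proposition}

\begin{proof}
The group $vC_0$ has finite rank $r$. Choose $c_1,\dots,c_r\in C_0$ whose values $v(c_1)>\dots>v(c_r)>0$ represent its archimedean classes, with $p$ among them in mixed characteristic. Consider the chain of valuations on $K^*$ in which $w_0$ is trivial and
$$
 w_{2i-1}=v_{c_i}^+,\qquad w_{2i}=v_{c_i}^-\quad(1\leq i\leq r),\qquad w_{2r+1}=v.
$$
Then $w_{2r}=w$. Let $K^{**}$ be a saturated elementary extension of $(K^*,w_0,\dots,w_{2r+1})$. Put
$$
 L_j=\rho(\tilde K^*,w_j),\qquad M_j=\rho(\tilde K^{**},w_j),\qquad D_j=Dw_j,
$$
and for $j\leq2r$ equip these fields with the valuation induced by $w_{j+1}$. Then $M_j$ is a saturated elementary extension of $L_j$, and $\rho(L_j)=L_{j+1}$ and $\rho(M_j)=M_{j+1}$.

We check by induction that $D_j\subseteq L_j$, starting from $D\subseteq\tilde K^*$. If $j$ is even, the valuation is trivial on $D_j$. So inertia fixes $D_j$, and $D_{j+1}\subseteq L_{j+1}$. If $j$ is odd, then $L_j^G$ is a layer of $K^*$, with value group $\ZZ$ or $\RR$, and the valuation is nontrivial on $D_j$. If this layer has residue characteristic zero, then $L_j/L_j^G$ is tame. Otherwise $L_j/L_j^G$ is unramified, by (b) and Lemma \ref{lem:inertia}(1). The value group of $L_j^G$ then contains that of $D_j$, so it is $\RR$. Either way the residue field extension is separable, so $D_{j+1}\subseteq L_{j+1}$.

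We have also shown that the triple $D_j,L_j,M_j$ satisfies the hypotheses of Lemma \ref{lem:nontrivial} for odd $j$. For even $j$ it satisfies those of Lemma \ref{lem:trivial}, unless $w_j=w_{j+1}$, in which case there will be nothing to lift.

By Lemma \ref{lem:basic}(2), $(Bu)\perf$ embeds into $M_{2r+1}$, which is a saturated elementary extension of $E$. As $w\neq v$, Lemma \ref{lem:trivial} gives an embedding of valued fields $(B\perf,u)\to M_{2r}$. Now use the two lemmas to lift this embedding successively to $L_j\perf\to M_j$, for $j=2r-1,\dots,0$. The result is an equivariant embedding $\tilde K^*\to\tilde K^{**}$ over $D$ that preserves $w$ and induces the chosen embedding on $B$. Its restriction to the fixed fields is the required $f$.
\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{Theorem}[Main Theorem]\label{thm:main}
Let $(K,v)$ be a henselian nontrivially valued field and $C$ a perfect subfield such that $(**)$ holds.
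\begin{enumerate}
\item $\OO_v$ is $\exists$-$C$-definable if and only if $v$ is $C$-discrete or $E$ does not have embedded residue.
\item $\mm_v$ is $\exists$-$C$-definable if and only if inertia jumps at $v$ or $E$ is not large.
\end{enumerate}
\end{Theorem}

\begin{proof}
{\bf Step 1: the conditions are necessary.}
Suppose that an existential formula with parameters from a finitely generated $C_0\subseteq C$ defines $\OO_v$ or $\mm_v$, and that the corresponding condition fails. In both cases $v$ is not $C$-discrete, by Lemma \ref{lem:inertia}(3). Take $K^*,D,w,B$ as in Proposition \ref{prop:lift}, and let $\bar v$ be the valuation induced by $v$ on $B$. For every $c\in C_0\cap\mm_v$ and every $n$ there is $a\in\mm_v$ with $nv(a)<v(c)$. So $w\neq v$ by saturation.

In case (1), $E$ has embedded residue. By saturation and Lemma \ref{lem:basic}(1), $E^*$ carries a nontrivial valuation $\bar u$, trivial on $(Cv)\alg$, with $E^*\bar u\emb E$. Extend $\bar u$ to the purely inseparable extension $B\bar v$ of $E^*$, and put $u=\bar u\circ\bar v$. Then $Bu\emb E$ by Lemma \ref{lem:basic}(2). Proposition \ref{prop:lift} gives $f:K^*\to K^{**}$ over $C_0$ with $f^{-1}(\OO_v)\subsetneq\OO_v$. This is impossible, as $f$ preserves the existential formula.

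In case (2), inertia does not jump and $E$ is large. Lemma \ref{lem:inertia}(2) gives a proper coarsening $w'$ of $v$ on $K^*$ with $I_{w'}=I_v$. Replacing $w'$ by $w$ if necessary, we may assume $\OO_{w'}\subseteq\OO_w$. Let $u$ be the valuation induced by $w'$ on $B$. The group $I_v=\ker E(t)^h$ acts trivially on $Bu$. The residue field of $Bu$ under the valuation induced by $v$ has perfect hull $(E^*)\perf\emb E$. So Lemma \ref{lem:trivial}, with $M$ a saturated elementary extension of $(E(t)^h,v_t)$, shows that
$$
 Bu\emb E(t)^h\emb E.
$$
Proposition \ref{prop:lift} gives $f$ with $f^{-1}(\mm_v)=\mm_{w'}\subsetneq\mm_v$, again a contradiction.

{\bf Step 2: the conditions are sufficient.}
As in \cite[\S3]{AF17}, we use Prestel's criterion and compare two valuations. Let $X$ be $\OO_v$ or $\mm_v$, and suppose that it is not $\exists$-$C$-definable. By \cite[Characterization Theorem]{Prestel}, some field embedding over $C$ between two models of the theory of $(K,v,(c)_{c\in C})$ does not map $X$ into $X$. By the Keisler--Shelah theorem we may take both models to be the same $K^*\succeq K$. So we have an endomorphism $f$ of the field $K^*$ over $C$ with $f(X)\not\subseteq X$.

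Let $C_1=K^*\cap C\alg=K\cap C\alg$. Then $\tilde K^*=K^*\otimes_{C_1}C\alg$ and $G=\mathrm{Gal}(C\alg/C_1)$. Let $u$ be the valuation on $K^*$ with ring $f^{-1}(\OO_v)$.

{\em Suppose first that $u$ and $v$ are incomparable.} Their finest common coarsening $w$ is a proper coarsening of both. Let $L$ be the henselization of $(K^*,u)$. Then $Lw$ carries two independent nontrivial henselian valuations, so it is separably closed \cite[Theorem 4.4.1]{EP}. Hence $L$ contains the maximal unramified extension of $(K^*,w)$, and in particular the field $C_2=(C\alg)^{I_w}$. Now $f$ extends to an embedding $L\to K^*$, which maps $C_2$ into $C_1\subseteq C_2$. Every $C$-endomorphism of an algebraic extension of $C$ is onto. So $C_2=C_1$, and $I_w=I_v=G$.

By Lemma \ref{lem:inertia}, inertia does not jump and $v$ is not $C$-discrete. Moreover $G$ acts trivially on $E$, which contains $D=(Cv)\alg$. Every transcendental extension of $D$ has a nontrivial valuation over $D$ with residue field $D$, and $E(t)^h\emb D$. So $E$ has embedded residue and is large. Thus the conditions in (1) and (2) both fail.

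{\em Suppose now that $u$ and $v$ are comparable.} If $X=\OO_v$, then $f^{-n}(\OO_v)\subseteq\OO_u\subsetneq\OO_v$ for all $n\geq1$. If $X=\mm_v$, the reverse inclusions hold. Replace $f$ by the embedding $x\mapsto[(f^{n!}(x))_n]$ of $K^*$ into a nonprincipal ultrapower $K^{**}$. The strict inclusion between $f^{-1}(\OO_v)$ and $\OO_v$ persists. The new $f$ fixes $C_1$ pointwise, because the old one permutes $C_1$ with finite orbits. So it extends to an equivariant embedding $\tilde K^*\to\tilde K^{**}$ over $C\alg$. Let $u$ now be the pullback of $v$ to $\tilde K^*$. It is invariant and agrees with $v$ on $C\alg$, and Lemma \ref{lem:basic}(2) gives
\begin{equation}\label{eq:res}
 \tilde K^*u\hookrightarrow\tilde K^{**}v\subseteq(E^{**})\perf\emb E.
\end{equation}

If $X=\OO_v$, then $u$ properly refines $v$ on $K^*$, and hence on $\tilde K^*$ since $v$ is henselian. The valuation that $u$ induces on $E^*$ shows, by (\ref{eq:res}), that $E$ has embedded residue. By Lemma \ref{lem:inertia}(3), $v$ is not $C$-discrete.

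If $X=\mm_v$, then $u$ is a proper coarsening of $v$. By (\ref{eq:res}), $I_v$ acts trivially on $B=\tilde K^*u$. So $I_u=I_v$, and inertia does not jump. Under the valuation induced by $v$, the field $B$ is henselian and nontrivially valued, with $\ker B=I_v$ and $E\subseteq\rho(B)$. Since $E\perf\emb E$, Lemma \ref{lem:trivial} gives $E(t)^h\emb B$. By (\ref{eq:res}), $E$ is large.
\end{proof}

\begin{Remark}
Step 2 does not use (b).
\end{Remark}

\subsection{The necessity of the assumptions}

We now prove Theorem \ref{thm:many}. The construction hides infinitely many uniformizers in the quality of approximation of $p$ by $p^n$-th powers. That ramification can induce extra structure on a residue field is known from \cite{ADJ}. The formula for the valuation ideal is a variant of those in \cite{Robinson,Hong}.

\begin{proof}[Proof of Theorem \ref{thm:many}]
Let $K_0$ be a discretely valued field with uniformizer $p$ and residue field $F$. Let $v_0$ be the Gauss valuation on $K_0(s_1,s_2,\dots)$, with residue field $k=F(s_1,s_2,\dots)$. Choose distinct primes $\ell_n>p$, put $y_0=p$, and adjoin elements $y_n,z_n$ for $n\geq1$ with
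$$
 y_n^p(1+s_n)=y_{n-1},\qquad pz_n^{\ell_n}=s_n.
$$
After $n$ steps, the degree is at most $p^n\ell_1\cdots\ell_n$ and the ramification index of $v_0$ is at least that. So the residue field of $v_0$ remains $k$.

Compose $v_0$ with the monomial valuation on $k$ that is trivial on $F$ and gives each $s_n$ a positive value infinitely larger than that of $s_{n+1}$. Let $(K,v)$ be the henselization; its residue field is $F$. For $n\geq1$ let $v_n=v_{s_n}^-$. These valuations are henselian and distinct, and $\epsilon=v_n(s_n)$ is the least positive element of $\Gamma=v_nK$. Fix $n\geq1$ and put $\ell=\ell_n$.

If $v_n(d)\in\Gamma\setminus\ell\Gamma$, then $1+d$ is an $\ell$-th power if and only if $v_n(d)>0$. For $z\neq0$ we have $v_n(pz^\ell)\in\epsilon+\ell\Gamma$. So the existential formula
$$
 \exists z\neq0\ \Big(1+pz^\ell\in K^\ell\ \wedge\ 1+\frac{x^\ell}{pz^\ell}\in K^\ell\Big)
$$
says that $0<v_n(pz^\ell)<\ell v_n(x)$ for some $z$. Taking $z=z_n$, we see that it defines $\mm_{v_n}$.

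Now put $q=p^{n-1}$ and $e(y)=py^{pq}-1$. We claim that
\begin{equation}\label{eq:max}
 \max_{y\in K}v_n(e(y))=q\epsilon.
\end{equation}
With $a=yy_n$ we have
$$
 e(y)=a^{pq}\prod_{i=1}^n(1+s_i)^{p^{i-1}}-1.
$$
If $v_{n-1}(a)<0$, then $v_n(e(y))<0$. Otherwise we reduce to $Kv_{n-1}$. This field has characteristic $p$, the residues of $s_1,\dots,s_{n-1}$ vanish in it, and $v_n$ induces on it a discrete valuation with uniformizer $\bar s_n$. The residue of $e(y)$ is
$$
 \big((\bar a-1)^p+\bar a^p\bar s_n\big)^q.
$$
The two summands have different values, and one of $\bar a$ and $\bar a-1$ has value at most $0$. So their sum has value at most $\epsilon$, with equality for $a=1$. This proves (\ref{eq:max}). It follows that
$$
 \OO_{v_n}=\{x\in K:\exists y\ \ e(y)x^q\in\mm_{v_n}\},
$$
so $\OO_{v_n}$ is diophantine as well.
\end{proof}

\begin{Example}\label{ex:b}
Condition (b) cannot be omitted from Theorem \ref{thm:main}. Take $F=\FF_p$ above, and consider $(K,v_1)$ with $C=\QQ$. Then (a) holds and $v_1$ is not $\QQ$-discrete. On $E=\rho(\tilde K,v_1)$, the valuation $v$ induces a nontrivial invariant valuation with residue field $\FF_p\alg$. So $E$ has embedded residue. Nevertheless $\OO_{v_1}$ is diophantine.
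\end{Example}

We do not know whether (a) can be omitted. It enters because Proposition \ref{prop:AF} needs a perfect field. For imperfect fields, such transfer principles are tied to the consequence (R4) of local uniformization studied in \cite{ADF}.

\section{Examples and applications}\label{sec:examples}

\subsection{Fields that satisfy the assumptions}

Theorem \ref{thm:intro} follows from Theorem \ref{thm:main} and the next proposition. The argument for semiperfect fields is that of Jahnke and Kartas \cite{JK}.

\begin{Proposition}\label{prop:cases}
In each of the cases (i)--(iii) of Theorem \ref{thm:intro}, condition $(**)$ holds.
\end{Proposition}

\begin{proof}
Condition (a) is clear, and (b) is empty in case (i). In the other cases let $K_0\supseteq C$ be the given subfield, with $K_0=K$ in case (iii). Let $c\in C^\times$ with $0<v(c)\leq v(p)$. Take a saturated elementary extension $(K^*,K_0^*)$ of the pair, and let $k\supseteq k_0$ be the layers at $c$. By Lemma \ref{lem:inertia}(1), we must show that $\rho(\tilde K^*,v_c^+)/k$ is unramified.

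Every element of $vK_0$ between $0$ and $v(p)$ is divisible by $p$. This is clear if $K_0$ is tame or of characteristic $p$. In the remaining case it follows from the surjectivity of the Frobenius for values below $v(p)$, and $v(p)$ is a sum of two such values. By Proposition \ref{prop:layer}, $k_0$ and $k$ therefore have value group $\RR$.

If $K_0$ is tame, then $I_v$ has order prime to $p$. As inertia groups over $k$ are pro-$p$ groups, we are done. If $K_0$ is semiperfect, then $k_0$ is defectless, with perfect residue field and divisible value group. So all its algebraic extensions are unramified. This settles (iii). If $K_0$ has rank one, then $v_c^+$ is trivial on $C$. So $C\subseteq k_0$, and $\tilde K^*v_c^+=kC\alg\subseteq kk_0\alg$ is unramified over $k$.
\end{proof}

\subsection{The role of the Galois action}

\begin{Lemma}\label{lem:untwisted}
Assume (a), and suppose that $E=Kv\cdot(Cv)\alg$. Then $E$ has embedded residue, respectively is large, if and only if the $(Cv)\perf$-field $Kv$ has this property in the sense of \cite[Definition 3.5]{AF17}.
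\end{Lemma}

\begin{proof}
Apply both Theorem \ref{thm:main} and \cite[Corollary 5.3]{AF17} to $Kv((t))$ with parameters from $(Cv)\perf$. There every inertia ideal is $(0)$ or $(1)$, and the residue field with its Galois action is again $E$.
\end{proof}

The hypothesis on $E$ holds if $v$ is trivial on $C$, if $Kv/Cv$ is algebraic, or if $Kv$ is separably closed. In the first of these cases $v$ is not $C$-discrete and inertia does not jump, so Theorem \ref{thm:main} reduces to the criterion of \cite{AF17}. In general the action cannot be ignored. The following example is modelled on those in \cite{ADJ}; see also Dittmann's appendix to \cite{Ketelsen}.

\begin{Example}\label{ex:twist}
Let $p>2$, and let $F\supseteq\FF_p\alg$ be a perfect PAC field with a nonsquare. Lift the nonsquare to $a\in W(F)$. Let $K_0=\mathrm{Frac}(W(F))(p^{1/p^\infty})$, and let $K_1$ and $K_2$ be the completions of $K_0(\sqrt p)$ and $K_0(\sqrt{ap})$. They have the same residue field and the same value group, and both satisfy $(**)$ for $C=\QQ$.

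For $K_1$ we have $E=F$ with the trivial action. This has embedded residue, so $\OO_{K_1}$ is not diophantine. For $K_2$ the action on $E$ is nontrivial. A nontrivial invariant valuation on some $E^*$ would give a nontrivial valuation on the PAC field $F^*$ whose henselization is not separably closed, contrary to \cite[Corollary 11.5.5]{FJ}. So $\OO_{K_2}$ is diophantine.

The tilt of $K_2$ has residue field $F$, so its valuation ring is not diophantine. Thus this property is not preserved by tilting, a point left open in \cite{AHJKN}.
\end{Example}

\subsection{Diophantine valuation ideals: value group and defect}

\begin{Corollary}\label{cor:char0}
Let $(K,v)$ be henselian and nontrivially valued, of residue characteristic zero and with value group $\Gamma$, and let $C$ be any subfield. Then $\mm_v$ is $\exists$-$C$-definable if and only if $E$ is not large, or there are $c\in C^\times$ and $n\geq2$ such that
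$$
 v(c)\notin n\Gamma,\qquad\text{but}\qquad v(c)\in n\Gamma+[0,n\gamma]\ \text{ for every }\gamma\in\Gamma_{>0}.
$$
If all parameters are allowed, then:
\begin{enumerate}
\item $\OO_v$ is $\exists$-$K$-definable if and only if $\Gamma$ has a least positive element, or the $Kv$-field $Kv$ does not have embedded residue.
\item $\mm_v$ is $\exists$-$K$-definable if and only if $\Gamma$ has a least positive element, or $\Gamma$ is not closed in its divisible hull, or $Kv$ is not a large field in the sense of Pop.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $K^*$ be saturated, with value group $\Gamma^*$, and let $w$ be the coarsening by a convex subgroup $\Delta$. By tame ramification theory, $I_w$ is dual to $w\tilde K^*/wK^*$, and $v\tilde K^*=\Gamma^*+\QQ\,vC$. So $I_w=I_v$ if and only if $v(c)\notin n\Gamma$ implies $v(c)\notin n\Gamma^*+\Delta$, for all $c$ and $n$. If $\Delta$ is generated by $\gamma>0$, then $n\Gamma^*+\Delta=n\Gamma^*+[0,n\gamma]$. By saturation and Lemma \ref{lem:inertia}(2), the displayed condition therefore says that inertia jumps at $v$.

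For $C=K$, that condition holds if $\Gamma$ has a least positive element. Otherwise it says that some $v(c)/n\notin\Gamma$ is a limit point of $\Gamma$. Now apply Theorem \ref{thm:main}, Lemma \ref{lem:untwisted} and \cite[Corollary 6.11]{AF17}.
\end{proof}

The two conditions on $\Gamma$ in (2) are those shown in \cite{KKL} to imply definability with a parameter. In positive residue characteristic the defect contributes as well. In rank one the outcome is simple.

\begin{Corollary}
Assume $(**)$. Suppose that $K$ has rank one and positive residue characteristic, and that $v$ is nontrivial on $C$. Then $\mm_v$ is $\exists$-$C$-definable if and only if $KC\alg/K$ is not unramified or $E$ is not large.
\end{Corollary}

\begin{proof}
There is $c\in C^\times$ with $0<v(c)\leq v(p)$. In rank one, every nonzero ideal strictly contained in the maximal ideal is commensurable with $c$. By (b), every nonzero proper inertia ideal is therefore maximal. So inertia jumps at $v$ if and only if $I_v\neq1$.
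\end{proof}

The valuation in Example \ref{ex:b} has a uniformizer, although $C$ does not reveal it. The example therefore says nothing against the following statement, in which all parameters are allowed.

\begin{Question}\label{q:open}
Let $(K,v)$ be any henselian nontrivially valued field such that $\OO_v$ is $\exists$-$K$-definable and $vK$ has no least positive element. Does it follow that the $Kv$-field $Kv$ does not have embedded residue?
\end{Question}

Theorem \ref{thm:intro} gives a positive answer in cases (i) and (iii). We do not know the answer for the maximal tamely ramified extension of $\QQ_p$.

\end{document}
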